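\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\bP{{\mathbb P}} \def\bE{{\mathbb E}}
\def\bR{{\mathbb R}} \def\bZ{{\mathbb Z}}
\def\bfP{{\mathbf P}} \def\bfE{{\mathbf E}}
\def\sL{{\mathcal L}} \def\Ci{{\mathcal C}_\infty}
\def\eps{\varepsilon} \def\om{\omega} \def\vp{\varphi}
\def\Lip{\mathop{\rm Lip}} \def\dist{\mathop{\rm dist}}
\def\proof{\medskip\noindent{\sl Proof. }}
\def\qed{\hfill$\square$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Smoothing Inequality and the Local Limit Theorem
for Percolation Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local limit theorem of Barlow and Hambly for
random walks on supercritical percolation clusters in $\bZ^d$. It starts
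from the quenched central limit theorem and Barlow's Gaussian bounds for the
continuous time walk. The parabolic Harnack inequality and the H\"older
estimate are replaced by one application of the heat kernel lower bound, at
the point where the error is largest.
\end{abstract}

\section{Introduction}

Let $d\ge2$, and consider bond percolation on $\bZ^d$: under $\bP$ each
nearest neighbour edge is open with probability $p$, independently of the
others. Throughout, $p$ exceeds the critical value $p_c$, so that almost
every configuration $\om$ has exactly one infinite open cluster
$\Ci=\Ci(\om)$ (see \cite{Grim}). Put $\mu_{xy}=1$ if $x$ and $y$ are joined
by an open edge, $\mu_{xy}=0$ if not, and $\mu_x=\sum_y\mu_{xy}$.

We are concerned with three walks on $\Ci$, and write $\bfP^x$, $\bfE^x$ for
probability and expectation when $\om$ is fixed and the walk starts at $x$.
The continuous time walk $Y$ has generator and transition density
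\begin{equation}\label{Ydef}
 \sL f(x)=\frac1{\mu_x}\sum_y\mu_{xy}\big(f(y)-f(x)\big),\qquad
 q_t(x,y)=\frac{\bfP^x(Y_t=y)}{\mu_y}.
\end{equation}
The two discrete time walks $X$ have transition probabilities and density
\begin{equation}\label{Xdef}
 P(x,y)=\frac{\mu_{xy}}{\nu_x}\ \ (y\ne x),\quad
 P(x,x)=1-\frac{\mu_x}{\nu_x},\quad
 p_n(x,y)=\frac{\bfP^x(X_n=y)}{\nu_y},
\end{equation}
where $\nu_x=\mu_x$ for the `myopic ant' and $\nu_x=2d$ for the `blind ant'.
Because of periodicity one works with $\hat p_n=p_n+p_{n+1}$.

Two-sided Gaussian bounds on $q_t$ were found by Barlow \cite{B}, and the
quenched invariance principle is due to Sidoravicius and Sznitman \cite{SS}
($d\ge4$), Berger and Biskup \cite{BB}, and Mathieu and Piatnitski \cite{MP}.
From these results Barlow and Hambly deduced the following local limit
theorem, \cite[Theorem 1.1]{BH}, of which we give a new proof. Let
$$ k_t^{(D)}(x)=(2\pi Dt)^{-d/2}e^{-|x|^2/2Dt}, $$
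and for $x\in\bR^d$ let $g_n(x)$ be a point of $\Ci$ nearest to $\sqrt n\,x$.

\begin{theorem}\label{main}
For each of the two ants there are constants $a,D>0$, determined by $d$, $p$
and the choice of ant, such that the following holds $\bP$-a.s.\ on
$\{0\in\Ci\}$. For every $T>0$,
\begin{equation}\label{main-d}
 \lim_{n\to\infty}\sup_{x\in\bR^d}\sup_{t\ge T}
 \Big|n^{d/2}\hat p_{\lfloor nt\rfloor}(0,g_n(x))-2a^{-1}k^{(D)}_t(x)\Big|=0.
\end{equation}
Moreover, with the constants $a$, $D$ of the myopic ant,
\begin{equation}\label{main-c}
 \lim_{n\to\infty}\sup_{x\in\bR^d}\sup_{t\ge T}
 \Big|n^{d/2}q_{nt}(0,g_n(x))-a^{-1}k^{(D)}_t(x)\Big|=0.
\end{equation}
\end{theorem}

The proof in \cite{BH} extends the Gaussian bounds to the two ants, obtains a
parabolic Harnack inequality by balayage, and iterates it to get H\"older
continuity of the heat kernel. Croydon and Hambly \cite{CH} isolated the
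equicontinuity which this argument requires. Andres, Chiarini and Slowik
\cite{ACS} and Andres and Taylor \cite{AT}, working with continuous time
walks in more general environments, avoid the Harnack inequality by proving
H\"older continuity with De Giorgi's iteration. Dario and Gu \cite{DG} obtain
a nearly optimal rate for the variable speed walk by quantitative
homogenization.

Our argument needs no continuity estimate and no iteration over scales. Let
$w=\hat p_n(0,\cdot)-2a^{-1}k^{(D)}_n$, and let $x$ be a point where $|w|$ is
largest; say $w(x)>0$. Run $Y$ from $x$ for time $\eps^2n$. Since
$\sL\hat p_n$ is small and the Gaussian is Lipschitz, the expected decrease of
$w$ is $O(\eps n^{-d/2})$. On the other hand $w$ cannot increase, and a fixed
fraction of the law of $Y$ is spread evenly over a cube of side of order
$\eps\sqrt n$. By the central limit theorem the mean of $w$ on this cube is
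$o(n^{-d/2})$, so the expected decrease is at least $cw(x)-o(n^{-d/2})$.
Comparing the two estimates gives $w(x)=o(n^{-d/2})$.

The same walk $Y$ serves for both ants, so we do not need Gaussian bounds in
discrete time. Nor do we need further percolation estimates on graph
distances, holes or volumes: the ergodic theorem is enough. No result of
\cite{BH} is used, and we do not recover its Harnack inequality.

\medskip\noindent{\bf Remark.}
The ingredients have well known precedents. Using a near-diagonal lower bound
to reduce an oscillation goes back to Nash \cite{Nash} and Fabes and Stroock
\cite{FS}. Smoothing an error at the point where it is largest is the device
behind Esseen's inequality, see \cite[XVI.3]{Fel}. Powers of the resolvent
were used for on-diagonal bounds by Grigor'yan and Telcs \cite{GT}. The
spectral estimate in Lemma \ref{lap} is standard; a version for the energy is
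in \cite[Section 4]{CH}.

\medskip
Sections 2--4 concern a fixed subgraph of $\bZ^d$. Section 2 bounds
$\sL\hat p_n$, Section 3 contains the smoothing inequality, and Section 4
derives the local limit theorem from these. In Section 5 we state the results
quoted from \cite{B,BB} and check our assumptions for $\Ci$.

The letters $c,c'$ stand for positive constants whose values vary from line
to line. They depend only on $d$ and on the constants $C_i$, $a$, $D$ in the
assumptions below. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$
for the $\ell^1$ norm.

\section{Comparison of discrete and continuous time walks}

Fix an infinite connected subgraph of $\bZ^d$, with vertex set $G\ni0$, and
define $\mu$ by calling its edges open. Fix also weights $\nu_x$ with
$$ 1\le\mu_x\le\nu_x\le2d,\qquad x\in G, $$
and let $Y$ and $X$ be the walks on $G$ given by \eqref{Ydef} and
\eqref{Xdef}. We regard $\mu$ and $\nu$ as measures, and write
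$Q_t=e^{t\sL}$. The operator $P$ is a self-adjoint contraction on $L^2(\nu)$,
and
\begin{equation}\label{LP}
 \sL f=(\nu/\mu)\,(P-I)f.
\end{equation}
The following assumption, which involves only $Y$, is in force in
Sections 2--4.

\begin{assumption}\label{hk}
There are constants $C_i>0$ and numbers $S_x\ge1$, $x\in G$, with these
properties.\\
(a) If $t\ge S_x\vee|x-y|_1$ then
$$ C_1t^{-d/2}e^{-C_2|x-y|_1^2/t}\le q_t(x,y)
 \le C_3t^{-d/2}e^{-C_4|x-y|_1^2/t}. $$
(b) If $1\le t\le|x-y|_1$ then $q_t(x,y)\le C_5e^{-C_6|x-y|_1}$.\\
(c) For all large $n$, we have $S_x\le n^{1/3}$ for every $x\in G$ with
$|x|_1\le n+2$.
\end{assumption}

We first pass the on-diagonal upper bound from $Y$ to $X$.

\begin{lemma}\label{diag}
If $x\in G$ and $m\ge S_x^2$ is an integer, then $p_{2m}(x,x)\le cm^{-d/2}$.
\end{lemma}

\proof
The resolvents $U=(I-m(P-I))^{-1}$ and $V=(I-m\sL)^{-1}$ act on bounded
functions and preserve positivity. Let $f\ge0$ be bounded and $h=Uf\ge0$. By
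\eqref{LP},
$$ h-m\sL h=h+(\nu/\mu)(f-h)\le(\nu/\mu)f\le2d\,f. $$
Applying $V$ gives $Uf\le2d\,Vf$, and so by induction
\begin{equation}\label{res}
 U^d1_x(x)\le(2d)^d\,V^d1_x(x).
\end{equation}
By Assumption \ref{hk}(a), used for times $ms\ge S_x$,
$$ V^d1_x(x)=\int_0^\infty\frac{s^{d-1}e^{-s}}{(d-1)!}\,\bfP^x(Y_{ms}=x)\,ds
 \le\Big(\frac{S_x}m\Big)^d+cm^{-d/2}\le c'm^{-d/2}. $$
The left side of \eqref{res} is
$$ U^d1_x(x)=\sum_{j\ge0}\binom{j+d-1}{d-1}\frac{m^j}{(m+1)^{j+d}}\,
 \nu_x\,p_j(x,x). $$
Keep only the even $j$ in $[m,2m]$. There are at least $m/2$ of them, and for
each the coefficient of $p_j(x,x)$ is at least $c/m$. Also
$p_{2i}(x,x)=\|p_i(\cdot,x)\|^2_{L^2(\nu)}$ is non-increasing in $i$, as $P$
is a contraction. Hence $U^d1_x(x)\ge cp_{2m}(x,x)$, and the lemma follows.
\qed

\begin{lemma}\label{lap}
For all large $n$, $\ \|\sL\hat p_n(0,\cdot)\|_\infty\le cn^{-d/2-1}$.
\end{lemma}

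\proof
By \eqref{LP} and the symmetry of $p_n$,
$$ \sL\hat p_n(0,\cdot)(y)=(\nu_y/\mu_y)\big(p_{n+2}(0,y)-p_n(0,y)\big). $$
This vanishes unless $|y|_1\le n+2$, which we now assume. Let
$m=\lfloor n/3\rfloor$ and $j=n-2m$. Then
$$ p_{n+2}(0,y)-p_n(0,y)
 =\big\langle p_m(\cdot,0),\,(P^2-I)P^jp_m(\cdot,y)\big\rangle_{L^2(\nu)}. $$
By the spectral theorem the norm of $(P^2-I)P^j$ is at most
$\sup_{|\lambda|\le1}(1-\lambda^2)|\lambda|^j\le2/j\le6/n$. Therefore
$$ |p_{n+2}(0,y)-p_n(0,y)|\le\frac6n\,p_{2m}(0,0)^{1/2}\,p_{2m}(y,y)^{1/2}. $$
For large $n$, Assumption \ref{hk}(c) gives $S_0^2\vee S_y^2\le n^{2/3}\le m$,
so Lemma \ref{diag} applies to both factors. \qed

\section{Smoothing inequality}

By a cube we mean a set $H=z+[-r,r]^d\subset\bR^d$. For $w:G\to\bR$ put
$$ \|w\|_\square=\sup_{H}\Big|\sum_{y\in G\cap H}w(y)\nu_y\Big|, $$
the supremum being over all cubes. The central limit theorem controls this
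quantity, and the next result converts that control into a pointwise bound.

\begin{theorem}\label{smooth}
There is a constant $s_0$, depending only on $d$ and the $C_i$, with the
following property. Let $f:G\to\bR$ be bounded, let $\vp:\bR^d\to\bR$ be
bounded and Lipschitz, and let $w=f-\vp$ on $G$. If $|w|$ attains its maximum
at $x\in G$, then for all $s\ge S_x\vee s_0$,
\begin{equation}\label{sm}
 \|w\|_\infty\le c\Big(s\|\sL f\|_\infty+s^{1/2}\Lip(\vp)
 +s^{-d/2}\|w\|_\square\Big).
\end{equation}
\end{theorem}

\proof
Summing the upper bounds in Assumption \ref{hk}(a),(b) over $y$ gives a
constant $K$ such that
\begin{equation}\label{mom}
 \bfE^x|Y_s-x|\le Ks^{1/2},\qquad s\ge S_x.
\end{equation}
Let $H=x+[-2Ks^{1/2},2Ks^{1/2}]^d$ and $\Lambda=G\cap H$, so that
$\bfP^x(Y_s\in\Lambda)\ge1/2$ by Markov's inequality. Take $s_0=(2dK)^2$. For
$y\in\Lambda$ we then have $|x-y|_1\le2dKs^{1/2}\le s$, and so, by Assumption
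\ref{hk}(a), $q_s(x,y)$ is bounded above and below by constant multiples of
$s^{-d/2}$. As $\mu\le\nu\le2d\mu$, the upper and lower bounds give
respectively
\begin{equation}\label{minor}
 \nu(\Lambda)\ge cs^{d/2},\qquad
 \bfP^x(Y_s=y)\ge cs^{-d/2}\nu_y\quad\hbox{for }y\in\Lambda.
\end{equation}

Changing the signs of $f$ and $\vp$ if necessary, suppose that
$w(x)=\|w\|_\infty$. From $Q_sf-f=\int_0^sQ_r\sL f\,dr$ and \eqref{mom},
$$ \bfE^x\big(w(x)-w(Y_s)\big)\le s\|\sL f\|_\infty+Ks^{1/2}\Lip(\vp). $$
Since $w(x)-w(y)\ge0$ for every $y\in G$, we may discard the points outside
$\Lambda$, and \eqref{minor} gives
\begin{align*}
 \bfE^x\big(w(x)-w(Y_s)\big)
 &\ge cs^{-d/2}\sum_{y\in\Lambda}\big(w(x)-w(y)\big)\nu_y\\
 &\ge c'w(x)-cs^{-d/2}\|w\|_\square.
\end{align*}
Together these two bounds prove \eqref{sm}. \qed

\section{Local limit theorem}

For $r>0$ let $m_r$ be the measure on $\bR^d$ which gives mass
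$r^{-d}\nu_y$ to the point $y/r$, for each $y\in G$. In this section we add
a second assumption to Assumption \ref{hk}, and abbreviate $k_t^{(D)}$ to
$k_t$.

\begin{assumption}\label{clt}
There are constants $a,D>0$ such that:\\
(a) under $\bfP^0$ the law of $X_n/\sqrt n$ converges weakly to $k_1(x)\,dx$;\\
(b) $m_r$ converges vaguely to $a\,dx$ as $r\to\infty$.
\end{assumption}

\begin{theorem}\label{llt}
Let $w_n(y)=\hat p_n(0,y)-2a^{-1}k_n(y)$, $y\in G$. Then
$n^{d/2}\|w_n\|_\infty\to0$.
\end{theorem}

\proof
The laws of $X_n/\sqrt n$ and $X_{n+1}/\sqrt n$ converge weakly to
$k_1(x)\,dx$. So do the measures $a^{-1}k_1(x)\,m_{\sqrt n}(dx)$: they
converge vaguely by Assumption \ref{clt}(b), and are tight because
$\nu_y\le2d$. The limit has a continuous distribution function, so by
P\'olya's theorem all three convergences are uniform over cubes. Now
$\sum_{y\in G\cap H}w_n(y)\nu_y$ is the mass given to $H/\sqrt n$ by the sum
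of the first two measures minus twice the third. Hence
$\|w_n\|_\square\to0$.

We claim that for all large $n$, and all $\eps\in[n^{-1/3},1]$,
\begin{equation}\label{key}
 n^{d/2}\|w_n\|_\infty\le c\big(\eps+\eps^{-d}\|w_n\|_\square\big).
\end{equation}
As $w_n$ tends to zero at infinity, $|w_n|$ attains its maximum at some
$x\in G$. If $|x|_1>n+1$ then $\hat p_n(0,x)=0$, and the left side of
\eqref{key} is $2a^{-1}k_1(x/\sqrt n)\le ce^{-c'n}$, which suffices.
Otherwise Assumption \ref{hk}(c) gives $S_x\vee s_0\le n^{1/3}\le\eps^2n$,
and we can use Theorem \ref{smooth} with
$$ f=\hat p_n(0,\cdot),\qquad\vp=2a^{-1}k_n,\qquad s=\eps^2n. $$
Here $\|\sL f\|_\infty\le cn^{-d/2-1}$ by Lemma \ref{lap}, and
$\Lip(\vp)\le cn^{-(d+1)/2}$, so \eqref{key} follows. To finish, let
$n\to\infty$ and then $\eps\to0$. \qed

\noindent{\bf Remark.}
Optimizing \eqref{key} gives
$n^{d/2}\|w_n\|_\infty\le c\,(n^{-1/3}+\|w_n\|_\square^{1/(d+1)})$ for large
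$n$. Thus a rate of convergence for averages over cubes yields a pointwise
rate.

\medskip
It remains to put Theorem \ref{llt} in the form stated in the Introduction.
We now let $g_n(x)$ be a point of $G$ nearest to $\sqrt n\,x$.

\begin{corollary}\label{unif}
For every $T>0$, \eqref{main-d} holds. If $\nu=\mu$ then \eqref{main-c} also
holds, with the same $a$ and $D$.
\end{corollary}

\proof
Since $|\partial_tk_t|\le ct^{-d/2-1}$, Theorem \ref{llt} implies that, as
$t\to\infty$,
\begin{equation}\label{real}
 \hat p_j(0,y)=2a^{-1}k_t(y)+o(t^{-d/2})
 \quad\hbox{uniformly in $y\in G$ and $|j-t|\le t^{2/3}$.}
\end{equation}

If $\nu=\mu$ then $\sL=P-I$, so $q_t=\bfE\,p_N$, where $N$ is Poisson with
mean $t$. Using $\bfE\,p_{N+1}=\bfE\,[(N/t)p_N]$ we obtain
$$ 2q_t(0,y)=\bfE\big[\hat p_N(0,y)+(1-N/t)\,p_N(0,y)\big]. $$
On the event $|N-t|\le t^{2/3}$ the expression in brackets is
$2a^{-1}k_t(y)+o(t^{-d/2})$, by \eqref{real} and $p_N\le\hat p_N$. The
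complementary event has probability at most $2\exp(-ct^{1/3})$, and the
expression is always bounded in absolute value by $3+N/t$. By the
Cauchy--Schwarz inequality this event contributes $o(t^{-d/2})$. Hence
\begin{equation}\label{realc}
 q_t(0,y)=a^{-1}k_t(y)+o(t^{-d/2})\quad\hbox{uniformly in $y\in G$.}
\end{equation}

Write $x_n=g_n(x)/\sqrt n$, so that $n^{d/2}k_{nt}(g_n(x))=k_t(x_n)$. Using
\eqref{real} and \eqref{realc} at time $nt\ge nT$, we obtain \eqref{main-d}
and \eqref{main-c} with $k_t(x_n)$ in place of $k_t(x)$. So we need only show
that $k_t(x_n)-k_t(x)\to0$, uniformly in $x\in\bR^d$ and $t\ge T$.

First, $\dist(z,G)=o(|z|)$ as $|z|\to\infty$. If not, there are $\eta>0$ and
points $z_i$ with $|z_i|\to\infty$, $z_i/|z_i|\to e$ and
$\dist(z_i,G)\ge\eta|z_i|$. For large $i$ the measure $m_{|z_i|}$ then
vanishes on the ball with centre $e$ and radius $\eta/2$, contrary to
Assumption \ref{clt}(b). It follows that $|x_n-x|\le\eta_n(1+|x|)$ for all
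$x$, where $\eta_n\to0$. Next,
$$ A=\sup_{t\ge T}\,\sup_{z\in\bR^d}\,(1+|z|)\,|\nabla k_t(z)|<\infty. $$
When $\eta_n\le1/2$, every $z$ on the segment from $x$ to $x_n$ satisfies
$1+|z|\ge(1+|x|)/2$. Therefore $|k_t(x_n)-k_t(x)|\le2A\eta_n$. \qed

\section{Application to percolation clusters}

We return to $G=\Ci(\om)$, with $p>p_c$. The two published results on which
the proof rests are as follows.

\begin{theorem}[Barlow {\cite[Theorem 1, (0.5), Lemma 1.1(a)]{B}}]\label{Bthm}
There are positive constants $C_1,\dots,C_4$, $c_1,\dots,c_4$, $\gamma$,
depending only on $d$ and $p$, and random variables $S_x\ge1$, $x\in\bZ^d$,
with
\begin{equation}\label{tail}
 \bP(x\in\Ci,\ S_x\ge n)\le c_1\exp(-c_2n^\gamma),
\end{equation}
such that, $\bP$-a.s., the bounds in Assumption \ref{hk}(a) hold for all
$x,y\in\Ci$ and $t\ge S_x\vee|x-y|_1$. Further, if $\rho$ is the graph
distance in $\Ci$ between $x$ and $y$, then
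\begin{equation}\label{long}
 q_t(x,y)\le c_3\exp\big(-c_4\rho\,(1+\log(\rho/t))\big),\qquad1\le t\le\rho.
\end{equation}
\end{theorem}

\begin{theorem}[Berger and Biskup {\cite[Theorems 1.1, 1.2]{BB}}]\label{BBthm}
Let $X$ be the blind or the myopic ant. There is $D>0$, depending only on $d$,
$p$ and the ant, such that for $\bP$-a.e.\ $\om$ with $0\in\Ci(\om)$, the law
of $X_n/\sqrt n$ under $\bfP^0$ converges weakly to $k_1^{(D)}(x)\,dx$.
\end{theorem}

\noindent(The second statement is the time $1$ marginal of the invariance
principle in \cite{BB}.)

\medskip\noindent{\sl Proof of Theorem \ref{main}.}
By Corollary \ref{unif} it suffices to check Assumptions \ref{hk} and
\ref{clt}, a.s.\ on $\{0\in\Ci\}$, with non-random $a$ and $D$.

Theorem \ref{Bthm} gives Assumption \ref{hk}(a), and (b) follows from
\eqref{long} since $\rho\ge|x-y|_1$. By \eqref{tail}, the probability that the
inequality in (c) fails for a given $n$ is at most
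$c_1(2n+5)^d\exp(-c_2\lfloor n^{1/3}\rfloor^\gamma)$. This is summable, so (c)
holds by the Borel--Cantelli lemma.

Assumption \ref{clt}(a) is Theorem \ref{BBthm}. For (b), the field
$\nu_y1_{\{y\in\Ci\}}$, $y\in\bZ^d$, is bounded, stationary and ergodic, with
mean
$$ a=\bE\big(\nu_0;\,0\in\Ci\big)>0. $$
By the pointwise ergodic theorem for $\bZ^d$ (see \cite[Chapter 6]{Kr}),
a.s.\ $m_r(B)\to a\,{\rm vol}(B)$ for every rectangular box $B$ with rational
vertices, one of which is the origin. The faces of a box have $m_r$-measure
$O(1/r)$, so inclusion--exclusion extends this to all boxes with rational
vertices. This gives the vague convergence in (b). \qed

\end{document}
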